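\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Rigidity of polyhedral initial data sets with a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Chai--Wan rigidity theorem for polyhedral initial data sets to every cosmological constant $\Lambda\le0$, assuming only an inequality for the dihedral angles. The rigid data are locally slices of Siklos waves or pp-waves. We also show that the resulting family of energy conditions is complete: a cosmological constant and a boundary condition of affine type force rigidity if and only if they imply a member of this family.
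\end{abstract}

\maketitle

\section{Introduction}

An \emph{initial data set} $(M,g,q)$ consists of a Riemannian manifold $(M,g)$ of dimension $n\ge2$ and a symmetric 2-tensor $q$. Its energy density $\mu$ and current density $J$ are given by
\[
2\mu=R_g+(\tr_g q)^2-|q|_g^2,\qquad J=\Div_g q-d(\tr_g q).
\]
The \emph{dominant energy condition with cosmological constant} $\Lambda$ is
\begin{equation}\label{dec}
\mu-\Lambda\ge|J|.
\end{equation}
For a hypersurface $\Sigma$ with unit normal $\nu$, we write $h=\nabla\nu$ and $H=\tr_\Sigma h$. The tensor $h+q|_\Sigma$ is the \emph{null second fundamental form}. If its trace vanishes, $\Sigma$ is a marginally outer trapped surface (MOTS).

Gromov \cite{Gr} conjectured that a metric on a convex Euclidean polyhedron is flat if it has non-negative scalar curvature, mean convex faces, and dihedral angles at most the Euclidean ones. Li \cite{Li} settled some cases with minimal surfaces, and Wang--Xie--Yu \cite{WXY} treated the general case by index theory. Brendle \cite{Br} used smooth approximation to prove the case of matching angles. His method was extended to acute angles by Brendle--Wang \cite{BW} and to the general case by Bi \cite{Bi}. See \cite{WX} for non-spin manifolds and \cite{Li2,CWg} for hyperbolic polyhedra. For initial data sets with $\Lambda=0$, rigidity theorems are due to Eichmair--Galloway--Mendes \cite{EGM} for bands, to Tsang \cite{Ts} for three-dimensional cubes, and to B\"ar--Brendle--Chow--Hanke \cite{BBCH} and Chai--Wan \cite{CW} for convex polyhedra with matching angles.

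Throughout, a \emph{polyhedron} is a compact convex set $\Omega=\bigcap_\ell\{u_\ell\le0\}\subset\R^n$ with non-empty interior. Here the $u_\ell$ are finitely many affine functions, none redundant, whose Euclidean gradients $N_\ell$ have length one. The tensors $g$ and $q$ are smooth on a neighborhood of $\Omega$. The face $F_\ell=\Omega\cap\{u_\ell=0\}$ has outward unit normal $\nu_\ell$ and mean curvature $H_\ell$ with respect to $g$. We say that $g$ has \emph{matching angles} if $g(\nu_i,\nu_j)=\langle N_i,N_j\rangle$ on $F_i\cap F_j$ for all $i,j$.

Fix a unit vector $v\in\R^n$ and define $\theta_\ell\in[0,\pi]$ by $\cos\theta_\ell=\langle v,N_\ell\rangle$. Let $q(\nu_\ell,\cdot)^\top$ be the restriction of $q(\nu_\ell,\cdot)$ to $TF_\ell$.

\begin{theorem}[{\cite[Theorem 1.2]{CW}}]\label{thm:cw}
Suppose that $(\Omega,g,q)$ has matching angles, that $\mu\ge|J|$, and that the tilted dominant energy condition
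$H_\ell+\cos\theta_\ell\tr_{F_\ell}q\ge\sin\theta_\ell|q(\nu_\ell,\cdot)^\top|$
holds on each face. Then the level sets of some function foliate $\Omega$. They are flat with totally geodesic faces, they meet $F_\ell$ at the angle $\theta_\ell$, and their null second fundamental forms vanish. Moreover, the identities in item d) below hold with $w=0$.
\end{theorem}

Our first result allows any $\Lambda\le0$. The cosmological constant enters the boundary condition through a second vector $w$.

\begin{theorem}\label{thm:main}
Let $w\in\R^n$ be orthogonal to $v$, and put $\Lambda=-\frac12n(n-1)|w|^2$. Suppose that $(\Omega,g,q)$ satisfies \eqref{dec}, that
\begin{equation}\label{bdec}
H_\ell+\cos\theta_\ell\tr_{F_\ell}q+(n-1)\langle w,N_\ell\rangle\ge\sin\theta_\ell\,|q(\nu_\ell,\cdot)^\top|
\end{equation}
on each face $F_\ell$, and that
\begin{equation}\label{angle}
g(\nu_i,\nu_j)\le\langle N_i,N_j\rangle\quad\text{on each face $F_i\cap F_j$ of codimension two.}
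\end{equation}
Then \eqref{dec} and \eqref{bdec} are equalities and $g$ has matching angles. Moreover, there is a smooth unit vector field $\xi$ on $\Omega$ such that the following hold.
\begin{enumerate}[a)]
\item The distribution $\xi^\perp$ is integrable, and its leaves have constant curvature $-|w|^2$. If $w=0$, then $\xi=\nabla t/|\nabla t|$ for a smooth function $t$ on $\Omega$.
\item On $F_\ell$ we have $g(\xi,\nu_\ell)=\cos\theta_\ell$. If $\sin\theta_\ell\ne0$ and $\Sigma$ is a leaf, then all principal curvatures of $\Sigma\cap F_\ell$ in $\Sigma$ equal $-\langle w,N_\ell\rangle/\sin\theta_\ell$.
\item Each leaf has zero null second fundamental form with respect to $\xi$.
\item In an orthonormal frame with $e_n=\xi$, put $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$, $K_{ijk}=\nabla_iq_{jk}-\nabla_jq_{ik}$ and
\[
\hat R_{ijkl}=R_{ijkl}+q_{jk}q_{il}-q_{ik}q_{jl}+|w|^2(\delta_{jk}\delta_{il}-\delta_{ik}\delta_{jl}).
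\]
Then $K_{ijn}=0$, $\hat R_{ijkl}=K_{ijk}\delta_{ln}-K_{ijl}\delta_{kn}$, and $\mu-\Lambda+J(\xi)=0$.
\item There is a Lorentzian metric on $\R\times\Omega$ which induces $(g,q)$ on $\{0\}\times\Omega$ and which, near each interior point, has the form
\begin{equation}\label{siklos}
\frac{2\,dt\,dr+P(t,y)\,dt^2+|dy|^2}{(1+\langle w,y\rangle)^2},\qquad (t,r,y)\in\R\times\R\times v^\perp .
\end{equation}
\end{enumerate}
\end{theorem}

The metric \eqref{siklos} is a pp-wave if $w=0$ and a Siklos wave otherwise. Siklos waves also occur in the equality cases of mass inequalities with $\Lambda<0$; see \cite{HZ,QL}.

The case $w=0$ contains Theorem \ref{thm:cw}. When $q=0$, a negative $\Lambda$ can be absorbed by passing to the tensor $|w|g$. This device fails for general $q$, because adding $\lambda g$ to $q$ puts the term $(n-1)\lambda\tr_gq$ into $\mu$.

Every polyhedron carries non-vacuum data satisfying the hypotheses. Indeed, for a smooth convex function $\phi_0$, take
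\[
g=\phi^{-2}\delta,\qquad q=\phi_0'(\langle v,x\rangle)\,g,\qquad \phi=\phi_0(\langle v,x\rangle)+\langle w,x\rangle>0.
\]
By \eqref{umbilic} below, \eqref{bdec} is an equality and $\mu-\Lambda=|J|=(n-1)\phi\phi_0''$.

Our second result shows that Theorem \ref{thm:main} covers the whole range of coefficients for which rigidity holds. Let $\N\subset\Sph$ be the set of face normals of a polyhedron $\Omega_0$. Fix any $\Lambda\in\R$ and any functions $\alpha,\gamma:\N\to\R$ and $\beta:\N\to[0,\infty)$. Call $(\Omega,g,q)$ \emph{admissible} if the face normals of $\Omega$ belong to $\N$, the conditions \eqref{dec} and \eqref{angle} hold, and
\begin{equation}\label{affine}
H_\ell+\alpha(N_\ell)\tr_{F_\ell}q+(n-1)\gamma(N_\ell)\ge\beta(N_\ell)\,|q(\nu_\ell,\cdot)^\top|\quad\text{on each }F_\ell.
\end{equation}

\begin{theorem}\label{thm:range}
Exactly one of the following statements holds.
\begin{enumerate}[(1)]
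\item There are a unit vector $v$ and a vector $w\perp v$ such that $\Lambda\ge-\frac12n(n-1)|w|^2$ and, for all $N\in\N$,
\[
\alpha(N)=\langle v,N\rangle,\qquad\beta(N)\ge\sqrt{1-\langle v,N\rangle^2},\qquad\gamma(N)\le\langle w,N\rangle .
\]
\item There is an admissible data set with matching angles for which \eqref{dec} and \eqref{affine} are strict at every point.
\end{enumerate}
In case (1), Theorem \ref{thm:main} applies to every admissible data set. In case (2), if $\gamma$ is the restriction of a linear function, the data set can be chosen on $\Omega_0$ itself.
\end{theorem}

Thus, on any given polyhedron, Theorem \ref{thm:main} fails if $\Lambda$ is lowered, if one coefficient $\sin\theta_\ell>0$ is lowered, or if $w$ is not orthogonal to $v$. Theorem \ref{thm:range} concerns only conditions of the form \eqref{affine}. The condition $H_\ell\ge|\tr_{F_\ell}q|$ of \cite{BBCH} is a pair of such inequalities and is not covered.

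To prove Theorem \ref{thm:main}, we combine $q$ and $\Lambda$ into the $\R^n$-valued tensor $Q=q\otimes v+g\otimes w$. For $w=0$, our connection and boundary condition correspond to those of \cite{CW}. A Witten identity for several commuting second fundamental forms, with the trace norm energy condition, is due to Hirsch--Payne--Zhang \cite{HPZ}; see \cite{Fa} for manifolds with boundary. The smoothing is Bi's \cite{Bi}, adapted to our boundary term. We obtain all the rigidity statements from the annihilator of the limiting spinor, which turns out to be the graph of an orthonormal frame. Item e) uses the Killing development of Beig--Chru\'sciel \cite{BC}.

Section \ref{sec:setup} sets up the Dirac boundary value problem, and Section \ref{sec:rigidity} proves Theorem \ref{thm:main}. In Section \ref{sec:appl}, we extend that theorem to non-constant angles $\theta_\ell$ and prove Theorem \ref{thm:range}.

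\section{Geometric set-up}\label{sec:setup}

In this section, $M\subset\R^n$ is a smooth compact convex domain with $0$ in its interior, and $g$ is a metric defined near $M$.

\subsection{A Clifford bundle and a modified connection}

Let $\{E_i\}$ be the standard basis of $\R^n$. Then $e_i=g^{-1/2}E_i$ is a $g$-orthonormal frame. On the trivial real bundle $S=S^{\rm ev}\oplus S^{\rm odd}$ with fiber $\bigwedge^*\R^n$, define
\[
c(e_i)=E_i\wedge{}-\iota_{E_i},\qquad \bar c(Z)=Z\wedge{}+\iota_Z\quad(Z\in\R^n).
\]
We abbreviate $c_i=c(e_i)$. The map $c(X)$ is skew, the map $\bar c(Z)$ is symmetric, and
\[
c(X)^2=-|X|_g^2,\qquad\bar c(Z)^2=|Z|^2,\qquad c(X)\bar c(Z)=-\bar c(Z)c(X).
\]
The spin connection $\nabla_X=\partial_X+\frac14\sum g(\nabla_Xe_i,e_j)c_ic_j$ is metric, is compatible with $c$, and commutes with $\bar c(Z)$ for constant $Z$. Its Dirac operator $D=\sum c_i\nabla_i$ satisfies $D^2=\nabla^*\nabla+\frac14R_g$. This construction works for both parities of $n$.

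Let $Q$ be a symmetric 2-tensor with values in $\R^n$. Define endomorphisms $Q_Z$ of $TM$ by $g(Q_ZX,Y)=\langle Q(X,Y),Z\rangle$. \emph{We always assume that the $Q_Z$ commute with each other.} Put
\[
A_X=\sum_j\bar c(Q(X,e_j))c_j,\qquad\hat\nabla_X=\nabla_X+\tfrac12A_X,\qquad
\hat D=\sum_ic_i\hat\nabla_i=D+\tfrac12\bar c(\tr_gQ).
\]
Each $A_X$ is symmetric. The energy and current densities of $Q$ are given by
\[
2\mu_Q=R_g+|\tr_gQ|^2-|Q|^2,\qquad J_Q=\Div_gQ-d(\tr_gQ).
\]
For a hypersurface $\Sigma$ with unit normal $\nu$ and a map $\eta:\Sigma\to\Sph$, put
\[
\B(\eta)=H+\langle\tr_\Sigma Q,\eta\rangle-\|d\eta+Q(\nu,\cdot)^\perp\|_{\tr}.
\]
Here $\perp$ denotes projection onto $\eta^\perp$, and $\|\cdot\|_{\tr}$ is the sum of the singular values of a linear map, in this case a map $T\Sigma\to\R^n$.

The tensor $Q=q\otimes v+g\otimes w$ satisfies the commutation assumption. If $|v|=1$ and $w\perp v$, then
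\begin{equation}\label{dictionary}
\begin{gathered}
\mu_Q=\mu+\tfrac12n(n-1)|w|^2,\qquad\|J_Q\|_{\tr}=|J|,\\
\B(N_\ell)=H_\ell+\cos\theta_\ell\tr_{F_\ell}q+(n-1)\langle w,N_\ell\rangle-\sin\theta_\ell|q(\nu_\ell,\cdot)^\top|.
\end{gathered}
\end{equation}

\subsection{The integral inequality}

Given a smooth map $\eta:\partial M\to\Sph$, we impose the boundary condition
\begin{equation}\label{bc}
c(\nu)\psi=\bar c(\eta)\psi\quad\text{on }\partial M.
\end{equation}

\begin{proposition}\label{prop:sl}
Every smooth section $\psi$ of $S$ satisfying \eqref{bc} obeys
\[
\int_M|\hat D\psi|^2\ge\int_M|\hat\nabla\psi|^2+\frac12\int_M(\mu_Q-\|J_Q\|_{\tr})|\psi|^2+\frac12\int_{\partial M}\B(\eta)|\psi|^2 .
\]
\end{proposition}

\begin{proof}
The matrices $Q_{E_a}Q_{E_b}$ are symmetric, so
\[
\sum_iA_i^2=-\sum_{a,b,j,k}(Q_{E_a}Q_{E_b})_{jk}\,\bar c(E_a)\bar c(E_b)c_jc_k=|Q|^2 .
\]
Put $A'_X=A_X-\bar c(\tr_gQ)c(X)$. Expanding the squares gives
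\[
|\hat D\psi|^2-|\hat\nabla\psi|^2=|D\psi|^2-|\nabla\psi|^2+\tfrac14(|\tr_gQ|^2-|Q|^2)|\psi|^2-\sum_i\langle\nabla_i\psi,A'_i\psi\rangle .
\]
The divergence of the 1-form $X\mapsto\langle A'_X\psi,\psi\rangle$ is
\[
2\sum_i\langle\nabla_i\psi,A_i'\psi\rangle+\sum_j\langle\bar c(J_Q(e_j))c_j\psi,\psi\rangle.
\]
Integrating and using the formula for $D^2$, we obtain
\begin{align}\label{identity}
\int_M\big(|\hat D\psi|^2-|\hat\nabla\psi|^2\big)
={}&\frac12\int_M\Big(\mu_Q|\psi|^2+\sum_j\langle\bar c(J_Q(e_j))c_j\psi,\psi\rangle\Big)\\
&-\int_{\partial M}\Big(\sum_{i<n}\langle c(\nu)c_i\nabla_i\psi,\psi\rangle+\tfrac12\langle A'_\nu\psi,\psi\rangle\Big).\notag
\end{align}
On the boundary we have used an orthonormal frame with $e_n=\nu$.

For $i<n$, differentiating \eqref{bc} gives
\[
(c(\nu)-\bar c(\eta))\nabla_i\psi=\big(\bar c(d\eta(e_i))-c(\nabla_i\nu)\big)\psi.
\]
We pair this with $c_i\psi$ and sum over $i$. Since $(c(\nu)-\bar c(\eta))^*c_i\psi=2c_ic(\nu)\psi$, we get
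\[
2\sum_{i<n}\langle c(\nu)c_i\nabla_i\psi,\psi\rangle=-H|\psi|^2+\sum_{i<n}\langle\bar c(d\eta(e_i))c_i\psi,\psi\rangle .
\]
Condition \eqref{bc} also gives $\langle\bar c(Z)c(\nu)\psi,\psi\rangle=\langle Z,\eta\rangle|\psi|^2$, and $\langle\bar c(\eta)c_i\psi,\psi\rangle=0$ for $i<n$. Hence
\[
\langle A'_\nu\psi,\psi\rangle=-\langle\tr_{\partial M}Q,\eta\rangle|\psi|^2+\sum_{i<n}\langle\bar c(Q(\nu,e_i)^\perp)c_i\psi,\psi\rangle .
\]
Insert these two formulas in \eqref{identity}. The singular value decomposition shows that $|\sum_i\langle\bar c(Te_i)c_i\psi,\psi\rangle|\le\|T\|_{\tr}|\psi|^2$ for any linear map $T$. Applying this to $J_Q$ and to $d\eta+Q(\nu,\cdot)^\perp$ finishes the proof.
\end{proof}

\subsection{Existence of a solution}

\begin{proposition}\label{prop:index}
If $\langle\eta(x),x\rangle>0$ on $\partial M$, then $\hat D\psi=0$ has a non-zero smooth solution satisfying \eqref{bc}.
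\end{proposition}

\begin{proof}
Condition \eqref{bc} reads $\chi\psi=\psi$, where $\chi=\bar c(\eta)c(\nu)$. This symmetric involution preserves parity and anticommutes with $c(\nu)c(X)$ for all $X\in T\partial M$. It therefore defines an elliptic boundary condition for $\hat D:\Gamma(S^{\rm ev})\to\Gamma(S^{\rm odd})$; see \cite[Corollary 7.23]{BB}. An elliptic boundary problem is Fredholm, its solutions are smooth, and its index is constant under deformations through elliptic problems \cite[\S20.1]{Ho}.

Deform $g$ linearly to $\delta$ and $Q$ to $0$. Deform $\eta$ to the Euclidean Gauss map by normalized linear interpolation, which is possible because both maps pair positively with $x$. We arrive at $d+d^*$ on even forms, with the absolute boundary condition $\iota_\nu\psi=0$. By Hodge theory, the index is the Euler characteristic of $M$, which is $1$.
\end{proof}

\section{Rigidity for polyhedra}\label{sec:rigidity}

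We deduce Theorem \ref{thm:main} from the following more general statement.

\begin{theorem}\label{thm:frame}
Let $\Omega$ contain $0$ in its interior, and let $\eta_\ell:F_\ell\to\Sph$ be smooth maps with $\langle\eta_\ell(x),x\rangle>0$. Suppose that $\mu_Q\ge\|J_Q\|_{\tr}$ in $\Omega$, that $\B(\eta_\ell)\ge0$ on each $F_\ell$, and that $g(\nu_i,\nu_j)\le\langle\eta_i,\eta_j\rangle$ on each face $F_i\cap F_j$ of codimension two.

Then $\B(\eta_\ell)=0$. Moreover, there are a smooth family of linear isometries $U:\R^n\to(T_x\Omega,g)$ and a smooth function $f>0$ on $\Omega$ such that $U\eta_\ell=\nu_\ell$ on $F_\ell$ and, for all constant $Z\in\R^n$,
\begin{equation}\label{frame}
\nabla_X(UZ)=UQ(X,UZ)-Q_ZX,\qquad X(\log f)=-\sum_jg(UQ(X,e_j),e_j).
\end{equation}
\end{theorem}

\subsection{Smoothing}

The construction below follows Bi \cite{Bi}, who builds on \cite{Br,BW}. The contraction of the normals to a common vector appears in \cite{WXY}, and non-constant $\eta_\ell$ are also considered in \cite{WX}. We give a full proof because the boundary term is different here.

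\begin{proposition}\label{prop:smooth}
Under the hypotheses of Theorem \ref{thm:frame}, there are smooth convex domains $M_k\subset\Omega$ containing a fixed ball about $0$, smooth maps $\eta^{(k)}:\partial M_k\to\Sph$ with $\langle\eta^{(k)}(x),x\rangle>0$, and numbers $\varepsilon_k\to0$ with the following properties.
\begin{enumerate}[(i)]
\item Each point of $\Omega$ outside the faces of codimension two has a neighborhood in which $M_k=\Omega$ and $\eta^{(k)}=\eta_\ell$ on $F_\ell$, for all large $k$.
\item For all $\varphi\in H^1(M_k)$ we have $\int_{\partial M_k}\B(\eta^{(k)})\varphi^2\ge-\varepsilon_k\|\varphi\|_{H^1(M_k)}^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use a small parameter $\varepsilon$ and a large parameter $\lambda$. Constants $C$ depend on neither, and constants $C_\varepsilon$ do not depend on $\lambda$. Extend $\nu_\ell$ as $\nabla u_\ell/|\nabla u_\ell|_g$, and extend $\eta_\ell$ smoothly to a neighborhood of $F_\ell$.

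\emph{Step 1: the domain.} Fix a smooth convex function $\Phi$ with $\Phi=0$ on $(-\infty,-1]$, $\Phi'>0$ on $(-1,\infty)$ and $\Phi(0)=1$. Put
\[
\Psi=\sum_\ell\Phi(\lambda u_\ell),\qquad M=\{\Psi\le1\}\subset\Omega,\qquad\Sigma=\{\Psi=1\}.
\]
Call $\ell$ \emph{active} at $x\in\Sigma$ if $u_\ell(x)\ge-1/\lambda$. Only the active indices contribute to $\Psi$ near $x$. If $\ell$ is the only one, then $\Sigma=F_\ell$ near $x$.

By convexity, $\Phi'\ge\Phi$ on $(-\infty,0]$, so $\sum\Phi'(\lambda u_\ell)\ge1$ on $\Sigma$. Also $\langle N_\ell,x\rangle\ge1/C$ for active $\ell$. Hence $|d\Psi|\ge\lambda/C$ on $\Sigma$, and $\Sigma$ is smooth. Since $\nabla^2\Psi=\lambda^2\sum\Phi''(\lambda u_\ell)\,du_\ell^2+O(\lambda)$, the second fundamental form of $\Sigma$ satisfies $-Cg\le h\le C\lambda g$. Thus
\begin{equation}\label{hbound}
|h|\le H+C,\qquad |h|\le C\lambda .
\end{equation}

The convex domains $M$ lie between two fixed balls about $0$, so radial maps make them uniformly bi-Lipschitz to the unit ball. We therefore have uniformly bounded extension operators $H^1(M)\to H^1(\R^n)$ and trace operators $H^1(M)\to L^p(\Sigma)$, for some $p>2$.

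\emph{Step 2: contracting the normals.} For a face $G$ of codimension three, let $r_G$ be the Euclidean distance to its affine hull. Since $\int_0^\varepsilon dr/r=\infty$, there is a smooth $\rho_0:[0,\infty)\to[0,1]$ with $\rho_0=0$ near $0$, $\rho_0=1$ on $[\varepsilon,\infty)$ and $|\rho_0'(r)|\le\varepsilon/r$. Put $\rho=\prod_G\rho_0(r_G)$, so that $\rho=1$ if $n=2$. The interior $O$ of $\{\rho=0\}$ contains all faces of codimension at least three.

For unit vectors $a\ne-b$, let $\Gamma(a,b,\cdot):[0,1]\to\Sph$ be the shortest geodesic from $a$ to $b$. With $\hat x=x/|x|$, define $\tilde\eta_\ell=\Gamma(\hat x,\eta_\ell,\rho)$. Polar coordinates show that $b\mapsto\Gamma(a,b,s)$ is 1-Lipschitz on the open hemisphere about $a$, for $0\le s\le1$. Hence
\begin{equation}\label{contract}
\angle(\tilde\eta_i,\tilde\eta_j)\le\angle(\eta_i,\eta_j).
\end{equation}

\emph{Step 3: the map.} Near each point of the compact set $\partial\Omega\setminus O$, the polyhedron is a half-space or a wedge. So, if $\lambda$ is large in terms of $\varepsilon$, one of two cases occurs at each $x\in\Sigma\setminus O$.

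In the first case, a single index $i$ is active. We put $\eta=\tilde\eta_i$ near $x$.

In the second case, exactly two indices $i,j$ are active, and $F_i\cap F_j$ is a face of codimension two within distance $C/\lambda$ of $x$. Near $x$, the normal $\nu$ of $\Sigma$ is a non-negative combination of $\nu_i$ and $\nu_j$. Let $\vartheta=\angle_g(\nu_i,\nu_j)$, which is bounded away from $0$ and $\pi$. Let $\nu_i,\nu_i'$ be the Gram--Schmidt orthonormalization of $\nu_i,\nu_j$. Then
\begin{equation}\label{tau}
\nu=\cos(\tau\vartheta)\nu_i+\sin(\tau\vartheta)\nu_i'
\end{equation}
for a smooth function $\tau$ with values in $[0,1]$. We put $\eta=\Gamma(\tilde\eta_i,\tilde\eta_j,\tau)$ near $x$.

Finally, we put $\eta=\hat x$ on $\Sigma\cap O$. These definitions agree on overlaps. So $\eta$ is smooth, and it takes values in the open hemisphere about $\hat x$.

\emph{Step 4: the estimate.} Let $\Sigma'\subset\Sigma$ be the set where at least two indices are active. In the second case above, \eqref{hbound} and \eqref{tau} give $\vartheta|d\tau|\le H+C$ and $|d\tau|\le C\lambda$. The angle hypothesis and \eqref{contract} give $\angle(\tilde\eta_i,\tilde\eta_j)\le\vartheta+C/\lambda$. Therefore
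\[
\|d\eta\|_{\tr}\le(\vartheta+C/\lambda)|d\tau|+C_\varepsilon\le H+C_\varepsilon .
\]
On $\Sigma\cap O$ we have $\|d\eta\|_{\tr}\le C$ and $H\ge-C$. Hence $\B(\eta)\ge-C_\varepsilon$ on $\Sigma'$. As $\lambda\to\infty$, the set $\Sigma'$ approaches the faces of codimension two, and radial projection shows that its area tends to zero. By H\"older's inequality and the trace bound, for large $\lambda$,
\[
\int_{\Sigma'}\B(\eta)\varphi^2\ge-\varepsilon\|\varphi\|_{H^1(M)}^2.
\]

The set $\Sigma\setminus\Sigma'$ lies in the faces of $\Omega$. There $\B(\eta)=\B(\eta_\ell)\ge0$ if all $r_G>\varepsilon$, and $\B(\eta)\ge-C(1+|d\rho|)$ in any case. Thus $\B(\eta)\ge-C\varepsilon\sum_Gr_G^{-1}$ on $\Sigma\setminus\Sigma'$. For $\varphi\in C_c^\infty(\R^n)$, integration along the lines normal to $F_\ell$ gives, in the Euclidean metric,
\[
\int_{F_\ell}\frac{\varphi^2}{r_G}\le\int_{\R^n}\Big(\frac{2|\varphi||\nabla\varphi|}{r_G}+\frac{\varphi^2}{r_G^2}\Big)\le8\int_{\R^n}|\nabla\varphi|^2.
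\]
The last step is Hardy's inequality $\int\varphi^2r_G^{-2}\le4\int|\nabla\varphi|^2$ in codimension three. By density and extension, we conclude that $\int_\Sigma\B(\eta)\varphi^2\ge-C\varepsilon\|\varphi\|^2_{H^1(M)}$. Taking $\varepsilon=1/k$ and $\lambda\ge k$ sufficiently large gives (i) and (ii).
\end{proof}

\subsection{A parallel spinor and its annihilator}

\begin{proof}[Proof of Theorem \ref{thm:frame}]
Proposition \ref{prop:index} gives solutions $\psi_k$ for $(M_k,\eta^{(k)})$, which we normalize in $L^2(M_k)$. By Propositions \ref{prop:sl} and \ref{prop:smooth},
\[
\int_{M_k}|\hat\nabla\psi_k|^2\le C\varepsilon_k\Big(1+\int_{M_k}|\hat\nabla\psi_k|^2\Big).
\]
So $\int_{M_k}|\hat\nabla\psi_k|^2\to0$, and the extensions of the $\psi_k$ are bounded in $H^1(\R^n)$. A subsequence converges weakly in $H^1$, and strongly in $L^2(\Omega)$ and $L^2(\partial\Omega)$. The limit $\psi$ is non-zero, and by (i),
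\[
\hat\nabla\psi=0\ \text{ in }\Omega,\qquad c(\nu_\ell)\psi=\bar c(\eta_\ell)\psi\ \text{ on }F_\ell .
\]
In particular, $\psi$ is smooth in the interior and equals the radial parallel transport of $\psi(0)$. Hence it is smooth and nowhere zero on all of $\Omega$, and the boundary conditions hold on the closed faces.

Consider the subspaces
\[
L_x=\{(Y,Z)\in T_x\Omega\oplus\R^n:\ c(Y)\psi=\bar c(Z)\psi\text{ at }x\}.
\]
Taking norms shows that $|Y|_g=|Z|$ on $L_x$, so $\dim L_x\le n$. At a vertex $x$, the normals $\nu_\ell$ of the incident faces span $T_x\Omega$, and $(\nu_\ell,\eta_\ell)\in L_x$. So $\dim L_x=n$ at a vertex.

The Clifford relations give $[A_X,c(Y)]=-2\bar c(Q(X,Y))$ and $[A_X,\bar c(Z)]=-2c(Q_ZX)$. Therefore
\[
\hat\nabla_X\big((c(Y)-\bar c(Z))\psi\big)=\big(c(\nabla_XY+Q_ZX)-\bar c(\partial_XZ+Q(X,Y))\big)\psi .
\]
It follows that $L$ is invariant under parallel transport for the connection
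\begin{equation}\label{tractor}
\tilde\nabla_X(Y,Z)=\big(\nabla_XY+Q_ZX,\ \partial_XZ+Q(X,Y)\big).
\end{equation}
So $L$ is a smooth parallel subbundle of rank $n$. Consequently $L=\{(UZ,Z)\}$ for a smooth family of isometries $U$, and $U\eta_\ell=\nu_\ell$ on $F_\ell$.

The first equation in \eqref{frame} says that $\tilde\nabla_X(UZ,Z)\in L$. The second holds for $f=|\psi|^2$, because
\[
X(f)=-\langle A_X\psi,\psi\rangle=-\sum_j\langle c_j\psi,c(UQ(X,e_j))\psi\rangle=-f\sum_jg(e_j,UQ(X,e_j)).
\]
Finally, differentiate $\nu_\ell=U\eta_\ell$ and take the trace over an orthonormal basis $\{e_i\}_{i<n}$ of $TF_\ell$. This gives
\[
H_\ell+\langle\tr_{F_\ell}Q,\eta_\ell\rangle=\sum_{i<n}\langle d\eta_\ell(e_i)+Q(\nu_\ell,e_i),U^{-1}e_i\rangle .
\]
The vectors $U^{-1}e_i$ are orthonormal and orthogonal to $\eta_\ell$. Hence $\B(\eta_\ell)\le0$, and so $\B(\eta_\ell)=0$.
\end{proof}

\subsection{The foliation by capillary MOTS}\label{sub:foliation}

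For the rest of this section, we assume the hypotheses of Theorem \ref{thm:main} and translate $\Omega$ so that $0$ is an interior point. By \eqref{dictionary}, Theorem \ref{thm:frame} applies with $Q=q\otimes v+g\otimes w$ and $\eta_\ell=N_\ell$. Put
\[
\xi=Uv,\qquad\zeta=Uw,\qquad W=f\xi,\qquad\omega_Z=(UZ)^\flat.
\]
Writing $q(X)$ for the vector dual to $q(X,\cdot)$, the equations \eqref{frame} become
\begin{align}
\nabla_X(UZ)&=q(X,UZ)\xi+g(X,UZ)\zeta-\langle v,Z\rangle q(X)-\langle w,Z\rangle X,\label{dU}\\
d\log f&=-q(\cdot,\xi)-\zeta^\flat.\label{df}
\end{align}
In particular, $\nabla_XW=f\big(g(X,\xi)\zeta-g(X,\zeta)\xi-q(X)\big)$. Taking skew and symmetric parts, we find
\begin{gather}
d\omega_Z=q(\cdot,UZ)\wedge\xi^\flat+\omega_Z\wedge\zeta^\flat,\label{domega}\\
dW^\flat=2W^\flat\wedge\zeta^\flat,\qquad\mathcal L_Wg=-2fq.\label{dW}
\end{gather}
By \eqref{dW}, the distribution $\xi^\perp$ is integrable. If $w=0$, then $W^\flat$ is closed, so $W=\nabla t$ on the convex set $\Omega$.

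\begin{lemma}\label{lm:leaves}
Items b) and c) of Theorem \ref{thm:main} hold.
\end{lemma}

\begin{proof}
For $X,Y\perp\xi$, equation \eqref{dU} gives $g(\nabla_X\xi,Y)=-q(X,Y)$. This is c).

Write $N_\ell=\cos\theta_\ell\,v+\sin\theta_\ell\,a_\ell$ with a unit vector $a_\ell\perp v$. Then $\nu_\ell=\cos\theta_\ell\,\xi+\sin\theta_\ell\,Ua_\ell$, which gives the angle. If $\sin\theta_\ell\neq0$, then $Ua_\ell$ is the outward unit normal of $\Sigma\cap F_\ell$ in the leaf $\Sigma$. For $X,Y$ tangent to $\Sigma\cap F_\ell$, equation \eqref{dU} gives $g(\nabla_X(Ua_\ell),Y)=-\langle w,a_\ell\rangle g(X,Y)$. Since $\langle w,N_\ell\rangle=\sin\theta_\ell\langle w,a_\ell\rangle$, this proves b).
\end{proof}

\subsection{The Gauss and Codazzi relations}

\begin{lemma}\label{lm:curv}
Item d) of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
Take an orthonormal frame with $e_n=\xi$. Since the $Q_Z$ commute, the curvature of \eqref{tractor} is
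\[
\tilde R(e_i,e_j)(e_k,Z)=\Big(\sum_l\big(\hat R_{ijkl}+\langle v,Z\rangle K_{ijl}\big)e_l,\ K_{ijk}v\Big).
\]
It preserves $L$. Taking $Z=U^{-1}e_k$ gives $\hat R_{ijkl}+\delta_{kn}K_{ijl}=K_{ijk}\delta_{ln}$. Hence
\[
\mu-\Lambda=\tfrac12\sum_{i,j}\hat R_{ijji}=\sum_jK_{njj}=-J(\xi).
\]
By \eqref{dU} with $Z=v$ and \eqref{domega} with $Z=w$,
\[
d\big(q(\cdot,\xi)\big)(e_i,e_j)=K_{ijn}+q(e_j,\nabla_i\xi)-q(e_i,\nabla_j\xi)=K_{ijn}-d\zeta^\flat(e_i,e_j).
\]
The form $q(\cdot,\xi)+\zeta^\flat$ is closed by \eqref{df}. So $K_{ijn}=0$.
\end{proof}

\subsection{The Killing development}\label{sub:development}

\begin{lemma}\label{lm:siklos}
The leaves have constant curvature $-|w|^2$, and item e) of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
Let $s$ be the coordinate on $\R$, and put $\mathbf g=g+2W^\flat ds$. The slices $\{s\}\times\Omega$ have the timelike unit normal $(\partial_s-W)/f$. By \eqref{dW}, their second fundamental form is $-\frac1{2f}\mathcal L_Wg=q$.

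We work in a small foliation chart about an interior point, with a fixed transversal curve. By \eqref{domega}, the form $\zeta^\flat$ is closed along the leaves. So there is a smooth $\phi>0$, equal to $1$ on the transversal, with $d\log\phi=\zeta^\flat$ along the leaves. By \eqref{domega} again, each $\phi\,\omega_Z$ is closed along the leaves. So there is a smooth map $y$ into $v^\perp$, zero on the transversal, with $d\langle y,Z\rangle=\phi\,\omega_Z$ along the leaves for all $Z\perp v$. The choice $Z=w$ shows that $\phi=1+\langle w,y\rangle$. The leaves therefore carry the metric $(1+\langle w,y\rangle)^{-2}|dy|^2$, which has curvature $-|w|^2$.

By \eqref{dW}, the form $\phi^2W^\flat$ is closed. Write it as $dt$. Then $(t,y)$ are local coordinates, and there is a map $Y$ into $v^\perp$ with
\[
\phi\,\omega_Z=\langle dy+Y\,dt,Z\rangle\qquad(Z\perp v).
\]
In particular, $\phi\zeta^\flat=d\phi+\langle Y,w\rangle dt$. Differentiating the displayed identity and using \eqref{domega}, we get
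\[
d\langle Y,Z\rangle\wedge dt=\big(\langle Y,w\rangle\,\omega_Z+(\phi f)^{-1}q(\cdot,UZ)\big)\wedge dt.
\]
For $Z'\perp v$ we have $UZ'=\phi\,\partial_{Z'}$, where $\partial_{Z'}$ is the derivative in $y$. Thus
\[
\phi\,\partial_{Z'}\langle Y,Z\rangle=\langle Y,w\rangle\langle Z,Z'\rangle+(\phi f)^{-1}q(UZ,UZ').
\]
The right side is symmetric in $Z$ and $Z'$. So locally $Y=\nabla_yV$ for a function $V(t,y)$. With $r=s+V$ we obtain
\begin{align*}
\phi^2\mathbf g&=2\,dt\,ds+(\phi f)^{-2}dt^2+|dy+Y\,dt|^2\\
&=2\,dt\,dr+\big((\phi f)^{-2}+|Y|^2-2\partial_tV\big)dt^2+|dy|^2,
\end{align*}
which is \eqref{siklos}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

\begin{proof}
Theorem \ref{thm:frame} gives equality in \eqref{bdec}. The angles match because $\nu_\ell=UN_\ell$ and $U$ is an isometry. Item a) follows from \eqref{dW} and Lemma \ref{lm:siklos}. Items b)--e) are Lemmas \ref{lm:leaves}, \ref{lm:curv} and \ref{lm:siklos}. Finally, d) gives $\mu-\Lambda\le|J|$, so \eqref{dec} is an equality.
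\end{proof}

\section{Applications and sharpness}\label{sec:appl}

We first apply Theorem \ref{thm:frame} with non-constant maps $\eta_\ell$. We then construct the examples needed for Theorem \ref{thm:range}.

\subsection{Non-constant tilt}

\begin{theorem}
Let $\Omega$ contain $0$ in its interior. For each $\ell$, choose a unit vector $a_\ell\perp v$ and a smooth function $\theta_\ell:F_\ell\to[0,\pi]$ such that $\eta_\ell=\cos\theta_\ell\,v+\sin\theta_\ell\,a_\ell$ satisfies $\langle\eta_\ell(x),x\rangle>0$. Then Theorem \ref{thm:main} remains true with $N_\ell$ replaced by $\eta_\ell$ throughout, and with the right side of \eqref{bdec} replaced by
\[
\big|\sin\theta_\ell\,q(\nu_\ell,\cdot)^\top-d\theta_\ell\big| .
\]
\end{theorem}

\begin{proof}
For $Q=q\otimes v+g\otimes w$ we have
\[
d\eta_\ell+Q(\nu_\ell,\cdot)^\perp=\big(\sin\theta_\ell\,q(\nu_\ell,\cdot)^\top-d\theta_\ell\big)\otimes(\sin\theta_\ell\,v-\cos\theta_\ell\,a_\ell).
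\]
So the boundary hypothesis is $\B(\eta_\ell)\ge0$, and Theorem \ref{thm:frame} applies. Subsections \ref{sub:foliation}--\ref{sub:proof} use only its conclusions and the fact that $a_\ell$ is constant.
\end{proof}

\subsection{A linear deformation}

From now on, derivatives and integrals are Euclidean. Let $R'(\dot g)$ and $H_\ell'(\dot g)$ be the linearizations at $\delta$ of the scalar curvature and of the mean curvature of $F_\ell$. Recall that $R'(\dot g)=\Div\Div(\dot g-(\tr\dot g)\delta)$. For $\dot g=-\frac2{n-1}\varphi\,\delta$, we have $\frac12R'(\dot g)=\Delta\varphi$ and $H'_\ell(\dot g)=-\partial_{N_\ell}\varphi$.

\begin{lemma}\label{lm:linear}
Let $f_0\in C(\Omega)$ and $f_\ell\in C(F_\ell)$ satisfy $\int_\Omega f_0+\sum_\ell\int_{F_\ell}f_\ell<0$. Then there is a smooth symmetric 2-tensor $\dot g$ on $\R^n$, pointwise a multiple of $\delta$ near $\partial\Omega$, such that $\frac12R'(\dot g)>f_0$ on $\Omega$ and $H'_\ell(\dot g)>f_\ell$ on each $F_\ell$.
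\end{lemma}

\begin{proof}
We may assume that $0$ is an interior point of $\Omega$.

\emph{Step 1.} We find $\varphi\in C^\infty(\R^n)$ with
\begin{equation}\label{phi}
-\partial_{N_\ell}\varphi>f_\ell\ \text{ on each }F_\ell,\qquad\int_\Omega(\Delta\varphi-f_0)>0.
\end{equation}
For small $s>0$, let $d_s$ be the distance to $(1-s)\Omega$. This function is $C^1$ near $\partial\Omega$. If $x\in F_\ell$ and $x'$ is its nearest point in $(1-s)\Omega$, then $|x-x'|\le s|x|$ and $\langle x-x',N_\ell\rangle\ge s\langle x,N_\ell\rangle$. Hence, on $F_\ell$, we have $d_s=O(s)$ and $c_0\le\partial_{N_\ell}d_s\le1$, with $c_0>0$ independent of $s$. On any compact subset of the relative interior of $F_\ell$, we have $\partial_{N_\ell}d_s=1$ for small $s$.

The relative boundaries of the faces have zero area. So we can choose $\rho\in C^\infty(\R^n)$ with $\rho>f_\ell$ on $F_\ell$, with $c_0\rho>|f_\ell|$ on the relative boundary of $F_\ell$, and with $\int_{\partial\Omega}\rho<-\int_\Omega f_0$. For small $s$, the normal derivative of $\rho\,d_s$ exceeds $f_\ell$ on $F_\ell$. Its integral over $\partial\Omega$ tends to $\int_{\partial\Omega}\rho$ as $s\to0$. By the divergence theorem, a fine mollification of $-\rho\,d_s$ satisfies \eqref{phi}.

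\emph{Step 2.} We arrange in addition that $G=\Delta\varphi-f_0$ is positive on $\partial\Omega$ and that its barycenter $\int_\Omega xG/\int_\Omega G$ is an interior point of $\Omega$.

Choose $\varphi_\ell$ supported near a relative interior point of $F_\ell$, with $\partial_{N_\ell}\varphi_\ell=0$ on $F_\ell$ and $\int_{F_\ell}\varphi_\ell=1$. By Green's formula, $\int_\Omega\Delta\varphi_\ell=0$ and $\int_\Omega x\,\Delta\varphi_\ell=-N_\ell$. The $N_\ell$ span $\R^n$. So, by adding a linear combination of the $\varphi_\ell$ to $\varphi$, we can move the barycenter to $0$ and keep \eqref{phi}.

Next add $m\lambda^{-2}\sum_\ell e^{\lambda u_\ell}$ to $\varphi$, where $m>\max_\Omega|G|$. The Laplacian of this term is at least $m$ on $\partial\Omega$. As $\lambda\to\infty$, its gradient tends to zero uniformly on $\Omega$, and its Laplacian tends to zero in $L^1(\Omega)$. A large $\lambda$ gives all the required properties.

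\emph{Step 3.} The function $G$ is positive near $\partial\Omega$. So we can approximate it in $L^1(\Omega)$ by a smooth function $G_0<G$ with compact support in the interior. For a close approximation, $G_0$ has positive integral and interior barycenter. Choose a smooth $G_1\ge0$, compactly supported in the interior, with the same integral and barycenter as $G_0$.

A compactly supported function with zero integral on a connected open set is the divergence of a compactly supported vector field. Hence $2(G_1-G_0)=\Div Y$, and $\int Y^i=-2\int x^i(G_1-G_0)=0$. Applying the same fact to each $Y^i$ and symmetrizing gives $2(G_1-G_0)=\Div\Div T$, where $T$ is symmetric and compactly supported in the interior. The tensor
\[
\dot g=-\tfrac2{n-1}\varphi\,\delta+T-\tfrac1{n-1}(\tr T)\delta
\]
satisfies $\frac12R'(\dot g)-f_0=G-G_0+G_1>0$ and $H_\ell'(\dot g)=-\partial_{N_\ell}\varphi>f_\ell$.
\end{proof}

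\subsection{Proof of Theorem \ref{thm:range}}

We use two elementary computations. First, the rescaling $(g,q)\mapsto(s^2g,sq)$ multiplies $\mu$ and $|J|$ by $s^{-2}$. It multiplies $H_\ell$, $\tr_{F_\ell}q$ and $|q(\nu_\ell,\cdot)^\top|$ by $s^{-1}$. Second, for functions $\phi>0$ and $\tau$, the data $g=\phi^{-2}\delta$, $q=\tau g$ have matching angles and satisfy
\begin{equation}\label{umbilic}
\begin{gathered}
\tfrac2{n(n-1)}(\mu-|J|)=\tfrac2n\phi\,(\Delta\phi-|\nabla\tau|)+\tau^2-|\nabla\phi|^2,\\
H_\ell=-(n-1)\partial_{N_\ell}\phi,\qquad\tr_{F_\ell}q=(n-1)\tau,\qquad q(\nu_\ell,\cdot)^\top=0 .
\end{gathered}
\end{equation}

\begin{proof}
If (1) holds, every admissible data set satisfies the hypotheses of Theorem \ref{thm:main} for $v$ and $w$. The equalities obtained there force equality in \eqref{dec} and \eqref{affine}. So (2) fails.

Conversely, assume that (2) fails. We prove (1) in five steps.

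\emph{Step 1: an integral inequality.} Let $\Omega$ have face normals in $\N$, and let $p$ be a smooth symmetric 2-tensor. We claim that
\begin{equation}\label{dual}
\int_\Omega|\Div p|+\int_{\partial\Omega}\Big(\alpha\,p(N,N)+\beta\,|p(N,\cdot)^\top|-(n-1)\gamma\Big)\ge0,
\end{equation}
where $\alpha,\beta,\gamma$ are evaluated at the Euclidean normal $N$.

Suppose not. Apply Lemma \ref{lm:linear} with the two integrands as $f_0$ and $f_\ell$, and put
\[
g=s^2(\delta+s\dot g),\qquad q=s^2\big(p-\tfrac1{n-1}(\tr p)\delta\big).
\]
This metric is conformal to $\delta$ near $\partial\Omega$, so it has matching angles. As $s\downarrow0$, we have uniformly
\[
\mu-|J|=s^{-1}\big(\tfrac12R'(\dot g)-f_0\big)+O(1).
\]
Moreover, the left side of \eqref{affine} minus the right side is $H'_\ell(\dot g)-f_\ell+O(s)$. So (2) holds for small $s$, a contradiction.

\emph{Step 2: the vector $v$.} Take $\Omega=\Omega_0$, replace $p$ by $\pm mp$ in \eqref{dual}, and let $m\to\infty$. This gives
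\[
\Big|\int_{\partial\Omega_0}\alpha\,p(N,N)\Big|\le\int_{\Omega_0}|\Div p|+\int_{\partial\Omega_0}\beta\,|p(N,\cdot)^\top|.
\]
By the Hahn--Banach theorem, there are a measurable vector field $X$ on $\Omega_0$ and a measurable tangential field $Y$ on $\partial\Omega_0$, with $|X|,|Y|\le1$, such that
\[
\int_{\Omega_0}\langle X,\Div p\rangle=\int_{\partial\Omega_0}p(N,\alpha N+\beta Y)\quad\text{for all }p.
\]
Testing with compactly supported $p$ shows that $X$ is a Killing field. So $X=v+Ax$ with $A$ skew. Integration by parts then gives $X=\alpha N+\beta Y$ almost everywhere on $\partial\Omega_0$.

In particular, $\langle Ax,N\rangle$ is constant on the face with normal $N$. So $AN$ is a multiple of $N$, and $AN=0$ because $A$ is skew. Since $\N$ spans $\R^n$, we get $A=0$. Therefore
\[
|v|\le1,\qquad\alpha(N)=\langle v,N\rangle,\qquad\beta(N)^2\ge|v|^2-\langle v,N\rangle^2 .
\]

\emph{Step 3: $|v|=1$.} Suppose that $|v|<1$, and choose $0<2\varepsilon<1-|v|^2$. On a small homothetic copy of $\Omega_0$ with $0$ in its interior, use \eqref{umbilic} with
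\[
\phi=1+\langle v,x\rangle-\tfrac\varepsilon2|x|^2,\qquad\tau=1.
\]
We obtain
\[
\tfrac2{n(n-1)}(\mu-|J|)=1-|v|^2-2\varepsilon>0,\qquad H_\ell+\alpha(N_\ell)\tr_{F_\ell}q=(n-1)\varepsilon\langle x,N_\ell\rangle>0.
\]
After rescaling with a small $s$, these terms dominate $\Lambda$ and $\gamma$. So (2) holds, a contradiction.

\emph{Step 4: candidates for $w$.} Consider the set
\[
\mathcal W=\{w\in\R^n:\ \langle w,N\rangle\ge\gamma(N)\text{ for all }N\in\N\}.
\]
It is compact, because $\Omega_0$ is bounded. Suppose that it is empty. By Farkas' lemma, there are $m_N\ge0$ with $\sum m_NN=0$ and $\sum m_N\gamma(N)>0$. By adding a small multiple of the face areas of $\Omega_0$, we may assume that all $m_N>0$.

Minkowski's existence theorem \cite[Theorem 8.2.1]{Sch} states that distinct unit vectors $N$ spanning $\R^n$ and numbers $m_N>0$ with $\sum m_NN=0$ are the face normals and face areas of a polyhedron. That polyhedron violates \eqref{dual} with $p=0$. Hence $\mathcal W\neq\emptyset$.

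\emph{Step 5: the vector $w$.} Put $\kappa=-2\Lambda/(n(n-1))$, which may have either sign. It remains to find $w\in\mathcal W\cap v^\perp$ with $|w|^2\ge\kappa$. Suppose that there is none. As $\varepsilon\downarrow0$, the polyhedra
\[
\Omega^\varepsilon=\{x:\ \langle x,N\rangle+\gamma(N)\le\varepsilon\text{ for all }N\in\N\}
\]
decrease to $-\mathcal W$. By compactness, we can fix $\varepsilon>0$ such that $|x|^2<\kappa-\varepsilon$ on the possibly empty set $\Omega^\varepsilon\cap v^\perp$. For large $m>0$, the function
\[
\phi=\tfrac12\big(\kappa-\varepsilon+m\langle v,x\rangle^2-|x|^2\big)
\]
is then positive on $\Omega^\varepsilon$. Put $\tau=m\langle v,x\rangle$. Since $|v|=1$, we have $\nabla\phi=\tau v-x$ and $\Delta\phi-|\nabla\tau|=-n$. By \eqref{umbilic},
\[
\tfrac2{n(n-1)}(\mu-\Lambda-|J|)=\kappa-2\phi+2\tau\langle v,x\rangle-|x|^2=\varepsilon+m\langle v,x\rangle^2>0.
\]
On each face, $q(\nu_\ell,\cdot)^\top=0$ and
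\[
H_\ell+\alpha(N_\ell)\tr_{F_\ell}q+(n-1)\gamma(N_\ell)=(n-1)\big(\langle x,N_\ell\rangle+\gamma(N_\ell)\big)>0.
\]
So (2) holds, a contradiction. This proves (1).

Finally, let $\gamma=\langle w_0,\cdot\rangle$, and assume only that $\Omega_0$ carries no data as in (2). The same is then true of its homothetic copies. Step 1 holds for $\Omega_0$, and Steps 2 and 3 are unchanged. Step 4 is not needed, since $\mathcal W=\{w_0\}$. In Step 5, translate $\Omega_0$ so that $0$ is an interior point, and use $-w_0+\varepsilon\Omega_0$ in place of $\Omega^\varepsilon$. These polyhedra decrease to $-\mathcal W$, and $\langle x,N_\ell\rangle+\gamma(N_\ell)>0$ on their faces. So (1) follows again, which proves the last assertion.
\end{proof}

\end{document}
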